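\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Refined Hodge strata and Newton points: \\ a dichotomy for connected reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a $p$-adic field $F$. Neupert proved that the Hodge points of $b\sigma, (b\sigma)^2, \ldots, (b\sigma)^N$ determine the Newton point of $b$ once $N$ exceeds a constant depending on the Hodge point $\mu$ of $b$. He conjectured that the constant can be chosen independently of $\mu$. We show that this is true if and only if all simple factors of $G$ over $\ov{F}$ have type $A_1$ or $A_2$. For every other group the number of powers needed in the worst case grows exactly linearly with $\mu$. For $GL_3$ the optimal number is three. For $p$-divisible groups of fixed dimension at least four it grows quadratically with the height.
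\end{abstract}

\section{Introduction}
Two basic invariants of an abelian variety in characteristic $p$ are the Hodge and the Newton polygon of its Dieudonn\'e module. The first records the elementary divisors of the Frobenius, the second their asymptotic behavior under iteration. On Hilbert modular varieties, Goren and Oort \cite{GO} and Andreatta and Goren \cite{AG} studied stratifications which, as Neupert \cite{Neu} showed, are given by the elementary divisors of the Frobenius and of its square. In the totally ramified case these data already determine the Newton polygon. One is led to ask how many iterates are needed in general.

Let $G$ be a connected reductive group over a finite extension $F$ of $\Q_p$, and let $L$ be a complete unramified extension of $F$ with algebraically closed residue field and Frobenius $\sigma$. For $\un{\mu} = (\mu^1, \ldots, \mu^N)$ the refined Hodge stratum $H_{\un{\mu}, N}(G)$ consists of those $b \in G(L)$ for which $(b\sigma)^k$ has Hodge point $\mu^k$ for all $k \leq N$. Write $N_G(\mu)$ for the least $N$ such that the Newton point is constant on every $H_{\un{\mu}, N}(G)$ with $\mu^1 = \mu$. Neupert's main theorem \cite[thm.~4.7]{Neu} says that $N_G(\mu)$ is finite. Its proof rests on the finiteness theorem of Rapoport and Zink \cite{RZ} and gives no rate of growth. Neupert conjectured that $N_G(\mu)$ is bounded in terms of $G$ alone \cite[conj.~4.8]{Neu}. He proved this for $GL_2$ and its restrictions of scalars, and showed that a bound for $GL_n$ would have to be at least $n$.

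We decide this conjecture for every $G$, and find the correct order of growth whenever it fails. Let $|\mu|$ be the largest value of a root on $\mu$. Our main result (Theorems \ref{thm:linear} and \ref{thm:bounded}) is the following dichotomy.
\begin{itemize}
\item[i)] \emph{If every simple factor of $G_{\ad}$ over $\ov{F}$ has type $A_1$ or $A_2$, then $N_G(\mu)$ is bounded independently of $\mu$.}
\item[ii)] \emph{For every other $G$ there are constants $c, C > 0$ such that}
\[cR \;\leq\; \max_{|\mu| \leq R} N_G(\mu) \;\leq\; CR \qquad \text{\emph{for all }} R \geq 1.\]
\end{itemize}
There is no assumption on $p$, and $G$ need be neither unramified nor quasi-split. In particular the conjecture holds for $GL_n$ exactly if $n \leq 3$.

The main points are i) and the lower bound in ii). The upper bound in ii) is close to known results. Katz's sharp slope estimate \cite[\S1.5]{Katz} compares the smallest Hodge slopes of the iterates with the smallest Newton slope, and linear estimates of Rapoport--Zink type in buildings were obtained by Rousseau \cite{Rou} (see also \cite{CN}). We include a short direct proof in the spirit of Katz.

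Section \ref{sec:GLn} treats $GL_n$. We give an explicit upper bound and an explicit counterexample to the conjecture in $GL_4$. From the latter we construct $p$-divisible groups of dimension $4$ and height $n$ for which about $n^2/96$ iterates do not suffice. Section \ref{sec:general} proves ii). The counterexamples come from an involution of a maximal torus which changes the Newton point, but preserves certain double cosets in the big Bruhat cell. In section \ref{sec:small} we prove i) and compute some optimal constants. The constant is $3$ for $GL_3$. For the restriction of scalars of $GL_2$ along an extension of residue degree $f$ it is $f+1$, where \cite[prop.~5.13]{Neu} gives the bound $2f$.

\section{Definitions and first reductions}
\subsection{Setting}
We work in the situation of \cite[\S2]{Neu}, with the following notation:
\begin{itemize}
\item $\kappa$ an algebraically closed field of characteristic $p$
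\item $F/\Q_p$ a finite extension with uniformizer $\pi$
\item $L = F \cdot W(\kappa)[1/p]$, and $\sigma$ its Frobenius over $F$
\item $\val$ the valuation on $\ov{L}$ with $\val(\pi) = 1$
\item $G$ a connected reductive $F$-group, $G_{\ad}$ its adjoint group and $G_{\scn}$ the simply connected cover of $G_{\ad}$
\item $T \subset G$ a maximal $F$-torus which contains a maximal $L$-split torus $S$, and $\Omega$ its absolute Weyl group
\item $G(O_L)$ the stabilizer of a special vertex in the apartment of $S$ in the extended building over $L$.
\end{itemize}
For $GL_n$ we use the diagonal torus and the lattice $\Lambda = O_L^n$. We write $x^+ = \max(x, 0)$ and
\[b^{(k)} = b\,\sigma(b) \cdots \sigma^{k-1}(b), \qquad \text{so that} \quad (b\sigma)^k = b^{(k)}\sigma^k.\]

\subsection{Hodge points, Newton points and the constants $N_G(\mu)$}
For $t \in T(L)$ define $\val(t) \in X_*(T)_\Q$ by $\langle \chi, \val(t) \rangle = \val \chi(t)$. By Steinberg's theorem \cite[thm.~1.9]{St}, connected linear groups over the maximal unramified extension of $F$ have trivial $H^1$. So $G$ is quasi-split over $L$, and the Cartan decomposition \cite[\S3.3]{Tits} reads $G(L) = G(O_L)T(L)G(O_L)$. The Hodge point of $g \in G(O_L)\,t\,G(O_L)$ is the class $\mu(g)$ of $\val(t)$ in $X_*(T)_\Q/\Omega$. We put $|\mu| = \max_\alpha \langle \alpha, \mu \rangle$, where $\alpha$ runs through the absolute roots, and $|\mu| = 0$ if $G$ is a torus. The triangle inequality for Hodge points (cf.~\cite[lemma 4.1]{Neu}) gives
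\begin{equation}\label{eq:triangle}
|\mu(gg')| \leq |\mu(g)| + |\mu(g')|.
\end{equation}

The Newton point $\nu(b) \in X_*(T)_\Q/\Omega$ is defined in \cite[\S4]{Kot}. It is Galois invariant, functorial in $G$ and constant on $\sigma$-conjugacy classes. Replacing $b\sigma$ by $(b\sigma)^k$ multiplies it by $k$. For a torus it is the Galois average of $\val(b)$.

For $GL_n$ both points are decreasing tuples $x = (x_1, \ldots, x_n)$. The polygon of $x$ is the concave polygon through the points $(r, x(r))$, where $x(r) = x_1 + \ldots + x_r$. Newton polygons have integral vertices. Mazur's inequality \cite[thm.~1.4.1]{Katz} states that $\nu(b)(r) \leq \mu(b)(r)$ for all $r$, with equality for $r = n$.

\begin{definition}
For a Hodge point $\mu$ let $N_G(\mu)$ be the least integer $N \geq 1$ with the following property: If $b, b' \in G(L)$ have Hodge point $\mu$ and $\mu(b^{(k)}) = \mu(b'^{(k)})$ for $1 \leq k \leq N$, then $\nu(b) = \nu(b')$. Let $N_G = \sup_\mu N_G(\mu)$.
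\end{definition}

Neupert's conjecture for $G$ is the assertion $N_G < \infty$.

\begin{lemma}\label{lem:adjoint}
i) If $\mu_{\ad}$ is the image of $\mu$ in $G_{\ad}$, then $N_G(\mu) \leq N_{G_{\ad}}(\mu_{\ad})$.\\
ii) The Hodge and the Newton point of an element in the image of $G_{\scn}(L) \to G(L)$ are determined by their images in $G_{\ad}$.
\end{lemma}

\begin{proof}
Let $G_{\rm ab}$ be the maximal torus quotient of $G$. Both points are compatible with the projections to $G_{\ad}$ and $G_{\rm ab}$, and are determined by these two projections. In $G_{\rm ab}$ the Hodge point determines the Newton point, which gives i). In the situation of ii) the projections to $G_{\rm ab}$ vanish.
\end{proof}

\section{Growth of $N_G(\mu)$ for $G = GL_n$}\label{sec:GLn}
For $b \in GL_n(L)$ we write $\Phi = b\sigma$, acting on $L^n$.

\subsection{Cyclic vectors and an upper bound}
A vector $v$ is called cyclic if $v, \Phi v, \ldots, \Phi^{n-1}v$ is a basis of $L^n$.

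\begin{lemma}\label{lem:cyclic}
i) The cyclic vectors are dense in $L^n$.\\
ii) Let $v$ be cyclic and $\sum_{i=0}^n c_i \Phi^{n-i}v = 0$ with $c_0 = 1$. Then the Newton slopes of $b$ are the slopes of the lower convex hull of the points $(i, \val c_i)$.
\end{lemma}

\begin{proof}
Part ii) is classical, see \cite[lemma 5.2.4]{Ked}. For i) note that $\det(v, \Phi v, \ldots, \Phi^{n-1}v)$ is the value at $(v, \sigma v, \ldots, \sigma^{n-1}v)$ of the non-zero polynomial $\det(v_0, b^{(1)}v_1, \ldots, b^{(n-1)}v_{n-1})$. By linear independence of characters there are $\xi_1, \ldots, \xi_n \in L$ such that the matrix $(\sigma^{i-1}\xi_j)_{i,j}$ is invertible. Fix $w \in L^n$ and substitute $v = w + \sum_j \xi_j y_j$ with $y_j \in F^n$. We obtain a non-zero polynomial in the coordinates of the $y_j$, which cannot vanish on a neighborhood of $0$.
\end{proof}

The next proof uses the lattices $\Lambda + \Phi\Lambda + \ldots + \Phi^j\Lambda$, familiar from the work of G\'erard and Levelt \cite{GL} on differential systems. The lattices called minimizing below are analogues of the tidy subgroups of Willis \cite{Wil}.

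\begin{proposition}\label{prop:estimate}
Let $b \in GL_n(L)$, $\mu = \mu(b)$ and $\nu = \nu(b)$. Then for all $k \geq 1$ and $1 \leq r \leq n$
\[0 \;\leq\; \mu(b^{(k)})(r) - k\nu(r) \;\leq\; (n-1) \max_q\,\bigl(\mu(q) - \nu(q)\bigr).\]
\end{proposition}

\begin{proof}
The first inequality is Mazur's inequality for $\Phi^k$. The second one is unaffected by a totally ramified extension of $F$ and by multiplying $b$ with a power of a uniformizer. So we may assume $\nu_r = 0$. For a decreasing tuple $x$ and for a lattice $M \subset L^n$ put
\[s(x) = \sum_i (-x_i)^+ = \max_{0 \leq q \leq n}\bigl(x(q) - x(n)\bigr), \qquad s(M) = \operatorname{length}\,(M + \Phi M)/M.\]
Then $s(\Lambda) = s(\mu)$. Mazur's inequality, applied in a basis of $M$, gives $s(M) \geq s(\nu)$. Call $M$ minimizing if equality holds.

The operation $M \mapsto M + \Phi M$ commutes with sums and preserves inclusions. Therefore
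\[s(M + M') + s(M \cap M') \leq s(M) + s(M'),\]
and a sum of minimizing lattices is minimizing. If $v$ is cyclic, then the lattice $M$ spanned by $v, \ldots, \Phi^{n-1}v$ is minimizing, since $s(M) = \max_i(-\val c_i) = s(\nu)$ by Lemma \ref{lem:cyclic}~ii).

Let $\Lambda_j = \Lambda + \Phi\Lambda + \ldots + \Phi^j\Lambda$. By Lemma \ref{lem:cyclic}~i) the lattice $\Lambda$ has a basis of cyclic vectors, and $\Phi$ maps cyclic vectors to cyclic vectors. Hence $\Lambda_j$ is minimizing for $j \geq n-1$. For every $j$ we have $s(\Lambda_j) \leq s(\Lambda)$, because $\Phi^j$ maps $\Lambda_1/\Lambda$ onto $\Lambda_{j+1}/\Lambda_j$. As $\Lambda + \Phi^k\Lambda \subset \Lambda_k$, we get
\[s\bigl(\mu(b^{(k)})\bigr) \leq \sum_{j=0}^{k-1} s(\Lambda_j) \leq k\,s(\nu) + (n-1)\bigl(s(\mu) - s(\nu)\bigr).\]
The left side is at least $\mu(b^{(k)})(r) - k\nu(n)$. Moreover $s(\nu) = \nu(r) - \nu(n)$ because $\nu_r = 0$, and $s(\mu) - s(\nu) \leq \max_q(\mu(q) - \nu(q))$. This proves the claim.
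\end{proof}

Let $h(\mu) = \max_r\bigl(\mu(r) - \frac rn \mu(n)\bigr)$ be the height of the polygon of $\mu$ over its chord.

\begin{theorem}\label{thm:GLupper}
Let $b \in GL_n(L)$ have Hodge point $\mu$ and let $k > n(n-1)h(\mu)$. Then the Newton polygon of $b$ is the upper concave hull of the points $\bigl(r, \lfloor \frac 1k \mu(b^{(k)})(r) \rfloor\bigr)$, $0 \leq r \leq n$. In particular
\[N_{GL_n}(\mu) \leq n(n-1)h(\mu) + 1.\]
\end{theorem}

\begin{proof}
The polygon of $\nu = \nu(b)$ lies above the chord. So Proposition \ref{prop:estimate} gives $\nu(r) \leq \frac 1k\mu(b^{(k)})(r) < \nu(r) + \frac 1n$. Since $\nu(r)$ has denominator at most $n$, the given points are the points $(r, \lfloor \nu(r) \rfloor)$. These lie on or below the Newton polygon and include all its vertices.
\end{proof}

\subsection{A counterexample for $GL_4$}
For an integer $a \geq 1$ and $\varepsilon \in \{0, 1\}$ consider the matrix
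\[P_\varepsilon(t) = \begin{pmatrix} 1 & 0 & t^{-4a} & t^{-6a} \\ 0 & t^{-1+\varepsilon} & 0 & t^{-4a} \\ 0 & 0 & t^{-1-\varepsilon} & 0 \\ 0 & 0 & 0 & t \end{pmatrix}.\]

\begin{lemma}\label{lem:matrix}
Let $t$ be a uniformizer of any discretely valued field. For $1 \leq j \leq a+1$ and both values of $\varepsilon$, the elementary divisors of $P_\varepsilon(t)^j$ have the valuations
\[-6a, \qquad -2a-2j+2, \qquad 2a-2, \qquad 6a+j.\]
\end{lemma}

\begin{proof}
Write $P_\varepsilon(t)^j = (p_{il})$. The diagonal entries have valuations $0$, $-j(1-\varepsilon)$, $-j(1+\varepsilon)$, $j$. The only other non-zero entries are $p_{13}$, $p_{24}$ and $p_{14}$. Each is a sum of distinct powers of $t$, and their valuations are
\[-4a-(j-1)(1+\varepsilon), \qquad -4a-(j-1)(1-\varepsilon), \qquad -6a.\]
Thus the least valuation of an entry is $-6a$.

A term in the expansion of a minor which involves at most one off-diagonal entry has valuation at least $-6a-2j$. The only non-zero term with two off-diagonal entries is the $2 \times 2$ minor $p_{13}p_{24}$. Its valuation is $-8a-2j+2 \leq -6a-2j$. The minor with rows $1,2,3$ and columns $2,3,4$ is $\pm p_{14}p_{22}p_{33}$, of valuation $-6a-2j$. So the least valuations of the minors of size $1, 2, 3, 4$ are
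\[-6a, \qquad -8a-2j+2, \qquad -6a-2j, \qquad -j.\]
Taking successive differences gives the lemma.
\end{proof}

\begin{proposition}\label{prop:GL4}
For $\mu = (6a+1,\, 2a-2,\, -2a,\, -6a)$ we have $N_{GL_4}(\mu) \geq a+2$.
\end{proposition}

\begin{proof}
The matrices $P_0(\pi)$ and $P_1(\pi)$ are fixed by $\sigma$. By Lemma \ref{lem:matrix} they lie in the same stratum $H_{\un{\mu}, a+1}(GL_4)$, with $\mu^1 = \mu$. As they are triangular, their Newton points are $(1, 0, -1, -1)$ and $(1, 0, 0, -2)$.
\end{proof}

\subsection{Minuscule Hodge points}
Let $\mu_{c,d} = (1, \ldots, 1, 0, \ldots, 0)$ have $d$ entries $1$ and $c$ entries $0$. For $F = \Q_p$ this is the Hodge point of the $p$-divisible groups of dimension $d$ and codimension $c$. We obtain a lower bound by exchanging the roles of the uniformizer and the Frobenius in the previous example.

\begin{theorem}\label{thm:minuscule}
Let $d \geq 4$, $c \geq 23$ and $n = c+d$. Then
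\[6\left\lfloor \frac{c+1}{24} \right\rfloor^2 \;<\; N_{GL_n}(\mu_{c,d}) \;\leq\; (n-1)cd + 1.\]
So for fixed $d$ the exact order of growth is $n^2$.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm:GLupper} with $h(\mu_{c,d}) = cd/n$. For the lower bound we may assume $d = 4$ and $c = 24a-1$, since we can add diagonal entries $\pi$ and $1$ to any pair of examples.

Put $m = 6a+1$ and $Q = t^mP_\varepsilon(t)$, a matrix with entries in $t\Z[t]$. Let
\[D = O_F[t]^4/(\pi - Q)O_F[t]^4.\]
As $Q$ is triangular, $D$ is a successive extension of the modules $O_F[t]/(t^{m_i} - \pi)$, where $(m_i) = (m,\, m-1+\varepsilon,\, m-1-\varepsilon,\, m+1)$. Hence $D$ is free over $O_F$ of rank $4m-1 = n$. Let $b_\varepsilon \in GL_n(F)$ be the matrix of $t$ on $D$. The $i$th subquotient contributes $m_i$ Newton slopes $1/m_i$, so $\nu(b_0) \neq \nu(b_1)$. Since $D/tD = (O_F/\pi)^4$, we have $\mu(b_\varepsilon) = \mu_{c,4}$. It remains to show that for $k \leq am+1$ the $O_F$-module $D/t^kD$ does not depend on $\varepsilon$.

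Let $1 \leq j \leq a+1$, and let $e_1(j) \leq \ldots \leq e_4(j)$ be the numbers in Lemma \ref{lem:matrix}, each increased by $jm$. Let $E$ be the cokernel of $Q^j$ on $(O_F[t]/t^k)^4$. We apply the lemma to Laurent series over $F$ and over $O_F/\pi$. It shows that $E \otimes F$ and $E/\pi E$ both have dimension $\sum_i \min(k, e_i(j))$. So $E$ is free over $O_F$ of this rank. As $\pi - Q$ divides $\pi^j - Q^j$, we have $D/(\pi^j, t^k)D = E/(\pi - Q)E$. The endomorphism $Q$ of $E$ is nilpotent, and therefore
\[\operatorname{length} D/(\pi^j, t^k)D = \val\det(\pi - Q \mid E) = \sum_{i=1}^4 \min(k, e_i(j)).\]
These lengths are independent of $\varepsilon$. Now $e_1(a+1) = am+1 \geq k$. So for $j = a+1$ the length is $4k$, which is the length of $D/t^kD$. Thus $\pi^{a+1}$ kills $D/t^kD$, and the lengths for $j \leq a+1$ determine this module.
\end{proof}

\begin{remark}
By Proposition \ref{prop:GL4} and Theorem \ref{thm:minuscule}, neither the exponent of $h(\mu)$ nor that of $n$ in the bound $O(n^2h(\mu))$ can be lowered. We do not claim that this order is attained when $n$ and $h(\mu)$ both tend to infinity.
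\end{remark}

\section{Growth of $N_G(\mu)$ for general $G$}\label{sec:general}
The upper bound passes from $GL_n$ to $G$ through representations. The lower bound needs a construction which also works in rank two and is compatible with every Galois action.

\subsection{The upper bound}
\begin{proposition}\label{prop:upper}
There is a constant $C$ with $N_G(\mu) \leq C(1 + |\mu|)$ for all $\mu$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:adjoint} we may assume that $G$ is adjoint, so that $|\cdot|$ is a norm. Let $\omega \in X^*(T)$ be a positive multiple of a fundamental weight. Take the irreducible representation of highest weight $\omega$ over a splitting field, and view it as a representation $\rho: G \to GL_n$ over $F$. Since $\nu(b)$ is Galois invariant, the largest Newton slope of $\rho(b)$ is $\langle \omega, \nu(b) \rangle$, where $\nu(b)$ is taken dominant.

The group $\rho(G(O_L))$ is bounded, and $\rho(T)$ is diagonalized by a fixed matrix over a finite extension. By the Cartan decomposition, $\mu(\rho(g))$ and $\rho \circ \mu(g)$ therefore differ by an amount bounded independently of $g \in G(L)$. Proposition \ref{prop:estimate} with $r = 1$ now gives a constant $C_\omega$ such that
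\[\bigl|(\rho \circ \mu(b^{(k)}))(1) - k\langle \omega, \nu(b) \rangle\bigr| \leq C_\omega(1 + |\mu(b)|)\]
for all $b$ and $k$. Two distinct rational numbers with denominators at most $n$ differ by at least $n^{-2}$. Hence among the elements with Hodge point $\mu$, the point $\mu(b^{(k)})$ determines $\langle \omega, \nu(b) \rangle$ as soon as $k > 2n^2C_\omega(1 + |\mu|)$. Apply this to each fundamental weight.
\end{proof}

\subsection{An involution of the maximal torus}\label{subsec:involution}
For the rest of section \ref{sec:general} we assume that the absolute root system of $G$ has a component of type other than $A_1$ and $A_2$. Let $G^*$ be the quasi-split inner form of $G_{\ad}$. Fix a maximal torus $T^*$ and a Borel subgroup containing it, both defined over $F$. In each component of type other than $A_1$ and $A_2$ we choose a subsystem as follows:
\begin{itemize}
\item in $A_n$ ($n \geq 3$) the roots $e_i - e_j$ with $i, j \in \{1, 2, n, n+1\}$, of type $A_3$
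\item in $B_n$, $C_n$, $F_4$ the subsystem given by the double edge of the diagram, of type $C_2$
\item in $D_n$ ($n \geq 4$) and $E_n$ the subsystem given by the branch node and its neighbors, of type $D_4$
\item in $G_2$ the whole system.
\end{itemize}
These choices are preserved by isomorphisms of Dynkin diagrams, so their union $\Sigma$ is Galois stable. Hence $T^*$ and the root groups of $\Sigma$ generate a reductive $F$-subgroup $M \subset G^*$ with root system $\Sigma$. Let $U, U^- \subset M$ be the unipotent subgroups given by the positive and the negative roots.

In each component of $\Sigma$ we number the simple roots $\alpha_i$ and the fundamental weights $\omega_i$ as in Bourbaki. The index $2$ is fixed by all diagram automorphisms. In the types $A_3$, $C_2$, $G_2$, $D_4$ the weight $2\omega_2$ equals respectively
\begin{equation}\label{eq:omega}
\alpha_1 + 2\alpha_2 + \alpha_3, \qquad 2\alpha_1 + 2\alpha_2, \qquad 6\alpha_1 + 4\alpha_2, \qquad 2\alpha_1 + 4\alpha_2 + 2\alpha_3 + 2\alpha_4.
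\end{equation}
In particular it is a character of $T^*$.

\begin{definition}
Let $\iota: T^* \to T^*$ be the homomorphism
\[\iota(t) = t \cdot \prod \alpha_2^\vee\bigl((2\omega_2)(t)\bigr)^{-1},\]
where the product runs over the components of $\Sigma$.
\end{definition}

The product is a homomorphism defined over $F$, and it lifts to an $F$-homomorphism from $T^*$ to $G^*_{\scn}$.

\begin{lemma}\label{lem:key}
There are a Galois stable set $\B \subset \Sigma$ of positive roots, an element $u \in U^-(F)$, and $F$-morphisms $u_1, u_2$ from $T^\circ = \{t \in T^* \mid \beta(t) \neq 1 \text{ for all } \beta \in \B\}$ to $U$, such that
\[u^{-1}\,\iota(t)\,u = u_1(t) \cdot u^{-1}tu \cdot u_2(t) \qquad \text{for all } t \in T^\circ.\]
\end{lemma}

\begin{proof}
In each component of $\Sigma$ let $\B$ consist of the roots in the second column of the following table. Here $\{i, j, l\} = \{1, 3, 4\}$ and $\varphi(z) = z + z^{-1}$. The last column is explained below.
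\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
 & \B & \Delta_1, \Delta_2, \ldots \text{ evaluated at } u^{-1}tu \\ \hline
A_3 & \omega_1 + \omega_3, \ \ \omega_2 \pm (\omega_1 - \omega_3) & z_1 - z_3^{-1}, \quad \varphi(z_2) - \varphi(z_1/z_3), \quad z_3 - z_1^{-1} \\
C_2 & 2\omega_1, \ \ \omega_2 & z_1 - z_1^{-1}, \quad \varphi(z_2) - 2 \\
G_2 & \omega_1, \ \ \omega_2 & \varphi(z_1) - 2, \quad \varphi(z_2) - 2 \\
D_4 & \omega_2, \ \ \omega_j + \omega_l - \omega_i & \Delta_2 = \varphi(z_2) - 2, \quad \Delta_i = \varphi(z_i) - \varphi(z_j/z_l)
\end{array}\]
In the usual coordinates these roots are $e_1 - e_4$, $e_1 - e_3$, $e_2 - e_4$ for $A_3$, and $e_1 + e_2$, $e_2 + e_3$, $e_1 \pm e_4$ for $D_4$. For $C_2$ and $G_2$ they are the highest root and the highest short root. Let $w_0$ be the longest element of the Weyl group of $\Sigma$. One reads off the following properties.
\begin{itemize}
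\item[a)] $\B$ is linearly independent and stable under diagram automorphisms. No sum of two of its elements is a root.
\item[b)] For each fundamental weight, $\omega_i - w_0\omega_i = \sum_{\beta \in \B_i} \langle \omega_i, \beta^\vee \rangle \beta$, where $\B_i \subset \B$ consists of one root or of two strongly orthogonal roots.
\end{itemize}
Two roots occur in b) exactly for $\omega_2$ in $A_3$ and for $\omega_1, \omega_3, \omega_4$ in $D_4$.

By a) the root groups of the $-\beta$, $\beta \in \B$, commute, and their product is a vector group defined over $F$. Its $F$-points are Zariski dense. So it has an $F$-point $u = \prod_{\beta \in \B} \exp(X_{-\beta})$ for which all root vectors $X_{-\beta}$ are non-zero. Then
\begin{equation}\label{eq:conj}
u^{-1}tu = \prod_{\beta \in \B} \exp\bigl((\beta(t)^{-1} - 1)X_{-\beta}\bigr) \cdot t.
\end{equation}

Multiplication $U \times w_0T^* \times U \to M$ is an open immersion over $F$ onto the big cell. It therefore suffices to show that for $t \in T^\circ(\ov{F})$ the elements $u^{-1}tu$ and $u^{-1}\iota(t)u$ lie in the big cell and have the same component in $w_0T^*$. The center of $M$ is fixed by $\iota$. So we may check this over $\ov{F}$ in the simply connected group attached to one component of $\Sigma$. There the $z_i = \omega_i(t)$ are coordinates on the torus, and $\iota$ replaces $z_2$ by $z_2^{-1}$ and fixes the other $z_i$.

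Let $v_i$ be a highest weight vector of the $i$th fundamental representation, and let $\Delta_i(g)$ be the coordinate of $gv_i$ along a lowest weight vector. These functions are generalized minors in the sense of \cite{FZ}. They are invariant under $U$ on both sides. By the Bruhat decomposition, $g$ lies in the big cell if and only if all $\Delta_i(g)$ are non-zero, and then these values determine its middle component.

Apply \eqref{eq:conj} to $v_i$ and expand the exponentials. As $\B$ is linearly independent, only one monomial in the $X_{-\beta}$ contributes to the weight $w_0\omega_i$. By b) its contribution is a multiple of $\prod_{\beta \in \B_i} X_{-\beta}^{\langle \omega_i, \beta^\vee \rangle} v_i$. This vector is non-zero by the representation theory of $\mathfrak{sl}_2$, respectively of $\mathfrak{sl}_2 \times \mathfrak{sl}_2$. Up to a non-zero factor independent of $t$ we thus have
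\[\Delta_i(u^{-1}tu) = z_i \prod_{\beta \in \B_i} \bigl(1 - \beta(t)^{-1}\bigr)^{\langle \omega_i, \beta^\vee \rangle}.\]
These functions do not vanish on $T^\circ$. Multiplying out gives the last column of the table, and every entry there is invariant under $z_2 \mapsto z_2^{-1}$.
\end{proof}

Unlike an element of the Weyl group, $\iota$ changes lengths. Fix a Weyl invariant Euclidean norm $\|\cdot\|$ on $X_*(T^*)_{\mathbb{R}}$.

\begin{lemma}\label{lem:length}
If $\lambda \in X_*(T^*)_\Q$ is strictly dominant, then $\|\iota(\lambda)\| > \|\lambda\|$.
\end{lemma}

\begin{proof}
We have $\iota(\lambda) = \lambda - \sum \langle 2\omega_2, \lambda \rangle \alpha_2^\vee$, and coroots of different components are orthogonal. So
\[\|\iota(\lambda)\|^2 - \|\lambda\|^2 = \sum \|\alpha_2^\vee\|^2 \, \langle 2\omega_2, \lambda \rangle \, \langle 2\omega_2 - \alpha_2, \lambda \rangle.\]
By \eqref{eq:omega} each summand is positive.
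\end{proof}

\subsection{The lower bound}
Let $\sigma_*$ be the Frobenius of $G^*(L)$ and $g^{[k]} = g\,\sigma_*(g) \cdots \sigma_*^{k-1}(g)$. Let $G^+$ be the image of $G^*_{\scn}(L)$ in $G^*(L)$. It is a normal subgroup containing all unipotent elements, and $G^*(L) = G^+T^*(L)$ by the Bruhat decomposition. In order to reach all inner forms and all isogeny types, we construct examples in every coset of $G^+$.

\begin{proposition}\label{prop:pairs}
Let $\tau \in G^*(L)$ and let $K \subset G^*(L)$ be an open subgroup. Then there are $\gamma, \gamma' \in G^+\tau$ with different Newton points, and $z \in T^*(F) \cap G^+$, such that
\[(z^N\gamma' z^{-N})^{[k]} \in K \cdot (z^N\gamma z^{-N})^{[k]} \cdot K \qquad \text{for all } 1 \leq k \leq N.\]
\end{proposition}

\begin{proof}
Let $\eta$ be the sum of the positive coroots of $G^*$. Then $\eta(\pi) \in T^*(F) \cap G^+$. Choose $t \in T^*(L) \cap G^+\tau$. After multiplying $t$ with a power of $\eta(\pi)$, we may assume that $\val(t)$ is strictly dominant. The same then holds for all its Galois conjugates and for their average $\lambda$. With $u$ as in Lemma \ref{lem:key} put
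\[\gamma = u^{-1}tu, \qquad \gamma' = u^{-1}\iota(t)u.\]
Both lie in $G^+\tau$, since $u$ and $\iota(t)t^{-1}$ lie in $G^+$. As $u$ is fixed by $\sigma_*$, their Newton points are the classes of $\lambda$ and $\iota(\lambda)$. These are different by Lemma \ref{lem:length}.

For $\beta \in \B$ and $k \geq 1$ the element $\beta(t^{[k]})$ has positive valuation. In particular $t^{[k]} \in T^\circ(L)$. Since $u$ and $\iota$ are defined over $F$, Lemma \ref{lem:key} gives
\begin{equation}\label{eq:coset}
\gamma'^{[k]} = u^{-1}\iota(t^{[k]})u = u_1(t^{[k]}) \cdot \gamma^{[k]} \cdot u_2(t^{[k]}).
\end{equation}
Over $\ov{F}$ write $U$ as a product of root groups. The coordinates of $u_1$ and $u_2$ are regular functions on $T^\circ$, hence polynomials in finitely many characters $\chi$ and in the $(1-\beta)^{-1}$. Now $1 - \beta(t^{[k]})$ is a unit and $\val \chi(t^{[k]}) = O(k)$. So there is a constant $c_1 \geq 0$ such that for all $k \geq 1$ the coordinates of the $u_i(t^{[k]})$ have valuation at least $-c_1k$.

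Choose $c_2 \geq 0$ such that $K$ contains every element of $U(L)$ whose coordinates have valuation at least $c_2$. Let $z = \eta(\pi)^m$ with an integer $m \geq c_1 + c_2$. Conjugation by $z^N$ raises the valuation of each coordinate by at least $mN$. Hence $z^Nu_i(t^{[k]})z^{-N} \in K$ for $1 \leq k \leq N$. As $z$ is fixed by $\sigma_*$, conjugating \eqref{eq:coset} by $z^N$ proves the proposition.
\end{proof}

\begin{theorem}\label{thm:linear}
Assume that $G_{\ad}$ has a simple factor over $\ov{F}$ of type other than $A_1$ and $A_2$. Then there are constants $c, C > 0$ such that for all $R \geq 1$
\[cR \;\leq\; \max_{|\mu| \leq R} N_G(\mu) \;\leq\; CR.\]
\end{theorem}

\begin{proof}
The upper bound follows from Proposition \ref{prop:upper}.

By Steinberg's theorem there is an inner twisting between $G_{\ad}$ and $G^*$ defined over an unramified extension of $F$, say of degree $s$. It identifies $G_{\ad}(L)$ with $G^*(L)$ in such a way that $\sigma = \operatorname{Int}(\tau) \circ \sigma_*$ for some $\tau \in G^*(L)$, and $\sigma^s = \sigma_*^s$. As $G^*$ is adjoint, $\tau^{[s]} = 1$. So the sequence $\tau^{[k]}$ is periodic, and
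\[K = \bigcap_{k \geq 0} (\tau^{[k]})^{-1}\,G_{\ad}(O_L)\,\tau^{[k]}\]
is an open subgroup. Apply Proposition \ref{prop:pairs} to $\tau$ and $K$, and for $N \geq 1$ put
\[b = z^N\gamma z^{-N}\tau^{-1}, \qquad b' = z^N\gamma' z^{-N}\tau^{-1}.\]
Then $b^{(k)} = (z^N\gamma z^{-N})^{[k]}(\tau^{[k]})^{-1}$, and likewise for $b'$. By the choice of $K$, the elements $b^{(k)}$ and $b'^{(k)}$ lie in the same $G_{\ad}(O_L)$-double coset for $k \leq N$. The case $k = s$ of the formula shows that $\nu(b)$ and $\nu(b')$ are the Newton points of $\gamma$ and $\gamma'$ with respect to $\sigma_*$. So they are different. By \eqref{eq:triangle} there is a constant $c_3 > 0$ independent of $N$ with $|\mu(b)| \leq c_3N$.

Both $b$ and $b'$ lie in $G^+$. Lift them to $G_{\scn}(L)$ and take the images in $G(L)$. By Lemma \ref{lem:adjoint}~ii) these images still have the same first $N$ Hodge points and different Newton points. Thus for each $N \geq 1$ there is a $\mu$ with $|\mu| \leq c_3N$ and $N_G(\mu) \geq N+1$. For $N = 0$ this holds trivially with $\mu = 0$. Taking $N = \lfloor R/c_3 \rfloor$ gives the lower bound with $c = 1/c_3$.
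\end{proof}

\begin{remark}
In the construction of $b$ and $b'$ one may replace $G_{\ad}(O_L)$ by any open subgroup. So for the adjoint groups in the theorem, the conjecture remains false if one records the double cosets of the $b^{(k)}$ under an Iwahori subgroup or under a fixed congruence subgroup.
\end{remark}

\section{Results for groups of type $A_1$ and $A_2$}\label{sec:small}
It remains to prove the conjecture for the groups excluded in Theorem \ref{thm:linear}. The essential case is $GL_3$.

\subsection{$GL_3$}
The assertion for $GL_2$ in the next proposition is \cite[prop.~5.1]{Neu}, and the lower bounds are \cite[prop.~5.14]{Neu}. The new statement is $N_{GL_3} \leq 3$.

\begin{proposition}\label{prop:GL3}
$N_{GL_2} = 2$ and $N_{GL_3} = 3$.
\end{proposition}

\begin{proof}
Let $n \in \{2, 3\}$ and $b \in GL_n(L)$. We pass to a totally ramified extension of degree $n$ and multiply $b$ with a power of its uniformizer which depends only on $\mu(b)$. In this way we may assume $\val\det b = 0$. Write $\nu = \nu(b)$ and $\Phi = b\sigma$.

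For $k \in \Z$ let $a_k$ be the least integer with $\pi^{a_k}\Phi^k\Lambda \subset \Lambda$. For $k \geq 1$ the smallest entry of $\mu(b^{(k)})$ is $-a_k$ and the largest is $a_{-k}$. We have to recover $\nu$ from the $a_k$ with $|k| \leq n$.

Each $\pi^{a_k}\Phi^k$ induces a non-zero semilinear endomorphism of $\Lambda/\pi\Lambda$. As $\kappa$ is infinite, some vector of $\Lambda/\pi\Lambda$ avoids the kernels for all $|k| \leq n$. By Lemma \ref{lem:cyclic} it lifts to a cyclic vector $v \in \Lambda$. Then the least valuation of a coordinate of $\Phi^kv$ is $-a_k$ for $|k| \leq n$. Let $\sum_i c_i\Phi^{n-i}v = 0$ with $c_0 = 1$. Then $\val c_n = 0$.

Now let $n = 3$, and put $\gamma = -\val c_1$ and $\delta = -\val c_2$, possibly $-\infty$. Lemma \ref{lem:cyclic}~ii) gives
\begin{equation}\label{eq:slopes}
-\nu_3 = \max(\gamma, \delta/2, 0), \qquad \nu_1 = \max(\delta, \gamma/2, 0).
\end{equation}
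By Mazur's inequality $a_k \geq -k\nu_3$ and $a_{-k} \geq k\nu_1$ for $k \geq 1$. So all $a_k$ are non-negative, and
\begin{equation}\label{eq:mazur}
\gamma \leq \min(a_1, a_{-2}), \qquad \delta \leq \min(a_{-1}, a_2).
\end{equation}
Apply $1, \Phi^{-1}, \Phi^{-2}, \Phi^{-3}$ to the relation for $v$. By the ultrametric inequality, the maximum of each of the following lists is attained at least twice:
\[\begin{array}{lllll}
(R_0) \qquad & a_3, & \gamma + a_2, & \delta + a_1, & 0 \\
(R_1) & a_2, & \gamma + a_1, & \delta, & a_{-1} \\
(R_2) & a_1, & \gamma, & \delta + a_{-1}, & a_{-2} \\
(R_3) & 0, & \gamma + a_{-1}, & \delta + a_{-2}, & a_{-3}.
\end{array}\]
We will mostly use this as follows: If all members of a list other than $x$ and $y$ are at most $m$, then $\max(x, m) = \max(y, m)$.

All these conditions are symmetric under $a_k \leftrightarrow a_{-k}$, $\gamma \leftrightarrow \delta$, $\nu_1 \leftrightarrow -\nu_3$. So assume $a_1 \geq a_{-1}$. Then $\delta \leq a_{-1} \leq a_1$, and $(R_1)$ with $m = a_1$ gives
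\[\gamma^+ = (a_2 - a_1)^+.\]

\noindent\textbf{Case 1: $a_2 \leq a_1$.}
Then $\gamma \leq 0$ and $\gamma + a_2 \leq a_1$. So $(R_0)$ with $m = a_1$ gives $\delta^+ = (a_3 - a_1)^+$. By \eqref{eq:slopes} this determines $\nu$.

\smallskip
\noindent\textbf{Case 2: $a_2 > a_1$.}
Then $\gamma = a_2 - a_1 > 0$ is known. By \eqref{eq:slopes} we have $\nu_1 = \max(\delta, \gamma/2)$ and $-\nu_3 = \max(\gamma, \nu_1/2)$. So it is enough to find $\nu_1$.

\smallskip
\noindent\textbf{Case 2.1: $a_{-2} \neq a_1$.}
By \eqref{eq:mazur} the larger of $a_1$ and $a_{-2}$ exceeds both the smaller one and $\gamma$. So $(R_2)$ gives $\delta = \max(a_1, a_{-2}) - a_{-1}$.

\smallskip
\noindent\textbf{Case 2.2: $a_{-2} = a_1$.}
Here $(R_2)$ gives $\delta \leq a_1 - a_{-1}$. If $a_1 - a_{-1} \leq \gamma/2$, then $\nu_1 = \gamma/2$. Otherwise $\gamma + a_{-1} < a_1 + \gamma/2$, and $(R_3)$ with $m = a_1 + \gamma/2$ gives $\nu_1 = \max(a_{-3} - a_1, \gamma/2)$.

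\smallskip
The case distinctions involve only the $a_k$ with $|k| \leq 3$, so $N_{GL_3} \leq 3$. For $n = 2$ put again $\gamma = -\val c_1$. The list $a_2,\ \gamma + a_1,\ 0$ gives in the same way $\nu_1 = \gamma^+ = (a_2 - a_1)^+$.

Finally we recall Neupert's examples. They are two monomial matrices in $SL_n(F)$, each with one entry of valuation $n-1$ and $n-1$ entries of valuation $-1$. For the first the permutation is an $n$-cycle. For the second it consists of an $(n-1)$-cycle carrying the entry of valuation $n-1$, and a fixed point. Their first $n-1$ powers have the same Hodge points, and only the first matrix has Newton point $0$.
\end{proof}

\subsection{Arbitrary forms}
\begin{theorem}\label{thm:bounded}
Assume that all simple factors of $G_{\ad}$ over $\ov{F}$ have type $A_1$ or $A_2$.\\
i) If $f$ is the residue degree over $F$ of the splitting field of $T$, then $N_G \leq 3f$.\\
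ii) Let $T$ be split. Then $N_G = 3$ if there is a factor of type $A_2$, $N_G = 1$ if $G$ is a torus, and $N_G = 2$ otherwise.
\end{theorem}

\begin{proof}
Two elements of $PGL_n(L)$ with the same Hodge point have lifts to $GL_n(L)$ whose determinants have the same valuation. If the two elements have the same first $N$ Hodge points, so do these lifts. Hence Proposition \ref{prop:GL3} gives $N_{PGL_n} \leq n$ for $n \leq 3$, over any $p$-adic base field.

i) By Lemma \ref{lem:adjoint} we may assume that $G$ is adjoint. Let $F'$ be the given splitting field and $L' = LF'$. Then $G_{F'}$ is a product of groups $PGL_{n_i}$ with $n_i \leq 3$. The building of $G$ over $L$ embeds $G(L)$-equivariantly into the building over $L'$, and the apartment of $S$ is mapped into that of $T$ \cite[\S2.6]{Tits}. So $G(O_L)$ fixes a point in the apartment of $T$ over $L'$, and therefore the barycenter of the facet containing that point.

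In each factor a facet has at most three vertices. After replacing $F'$ by a totally ramified extension of degree $6$, which does not change $f$, the barycenter is thus a vertex in each factor. We can then choose the isomorphism $G_{F'} \cong \prod PGL_{n_i}$ such that $T$ is diagonal and $G(O_L) \subset \prod PGL_{n_i}(O_{L'})$. Let $e$ be the ramification index of $F'/F$. By the Cartan decomposition, the Hodge point over $L'$ of any $g \in G(L)$ is $e\mu(g)$.

The Frobenius $\sigma'$ of $L'/F'$ restricts to $\sigma^f$ on $L$. So $(b^{(f)}\sigma')^j = b^{(jf)}\sigma'^j$, and the Newton point of $b^{(f)}$ with respect to $L'/F'$ is $ef\nu(b)$. By the first paragraph it is determined by $\mu(b^{(f)})$, $\mu(b^{(2f)})$ and $\mu(b^{(3f)})$.

ii) The argument for i) gives the upper bounds, as the third Hodge point is needed only for factors of type $A_2$. A factor of type $A_{n-1}$ gives an $F$-homomorphism $SL_n \to G$ with finite kernel, which in suitable coordinates maps $SL_n(O_L)$ into $G(O_L)$. The images of the two matrices at the end of the previous proof show $N_G \geq n$.
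\end{proof}

Together with Theorem \ref{thm:linear} this settles \cite[conj.~4.8]{Neu} for all groups.

\begin{corollary}
$N_G$ is finite if and only if all simple factors of $G_{\ad}$ over $\ov{F}$ have type $A_1$ or $A_2$. \qed
\end{corollary}

\subsection{Restrictions of scalars of $GL_2$}
For non-split groups the bound in Theorem \ref{thm:bounded}~i) need not be optimal. We close with the exact constant for the groups which occur for Hilbert modular varieties.

\begin{proposition}
Let $E/F$ be a finite extension of residue degree $f$, let $G = \Res_{E/F}(GL_2)$ and $G(O_L) = GL_2(O_E \otimes_{O_F} O_L)$. Then $N_G = f+1$.
\end{proposition}

\begin{proof}
The ring $E \otimes_F L$ is a product of $f$ fields, which $\sigma$ permutes cyclically. Let $X_i$, $i \in \Z/f\Z$, be the trees of the corresponding factors of $G(L)$, with base vertices $o_i$ numbered such that $\sigma(o_i) = o_{i+1}$. Then $\Phi = b\sigma$ gives isometries $X_i \to X_{i+1}$. Put $x_i = \Phi^i(o_{-i}) \in X_0$ for $i \in \Z$, and $g = \Phi^f|_{X_0}$. Then $x_{i+f} = gx_i$, and $\mu(b^{(k)})$ determines all distances $d(x_i, x_{i+k})$. The translation length $\ell$ of $g$ is the difference of the two Newton slopes of $\Phi^f$ on this factor. Hence $\ell$ and $\mu(b)$ determine $\nu(b)$.

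The first $f+1$ Hodge points determine the numbers
\[D_i = d(x_i, gx_{i+1}), \qquad D_i' = d(x_i, g^{-1}x_{i+1}), \qquad A_i = \tfrac 12\bigl(d(x_i, gx_i) + d(x_{i+1}, gx_{i+1})\bigr).\]
We claim that, with $\operatorname{sgn}(0) = 0$,
\[\ell = \sum_{i=0}^{f-1} \operatorname{sgn}(D_i - D_i') \cdot \bigl(\max(D_i, D_i') - A_i\bigr)^+.\]
Let $Y$ be the axis of $g$ if $\ell > 0$, and its fixed point set in the geometric realization if $\ell = 0$ (cf.~\cite[\S I.6.4]{Serre}). Let $y_i$ be the projection of $x_i$ to $Y$ and $r_i = d(x_i, y_i)$. Then $A_i = r_i + r_{i+1} + \ell$ and
\[d(x_i, g^{\pm 1}x_{i+1}) \leq r_i + r_{i+1} + d(y_i, g^{\pm 1}y_{i+1}),\]
with equality whenever the last term is non-zero. If $\ell = 0$, then either $y_i \neq y_{i+1}$ and $D_i = D_i'$, or $y_i = y_{i+1}$ and $D_i, D_i' \leq A_i$. So all summands vanish. If $\ell > 0$, let $p_i$ be the signed distance from $y_i$ to $y_{i+1}$ in the direction of translation. Then $d(y_i, g^{\pm 1}y_{i+1}) = |p_i \pm \ell|$, so the $i$th summand is $p_i$. These add up to $\ell$, because $y_f = gy_0$. This proves the claim and $N_G \leq f+1$.

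For the lower bound take $b = (b_0, 1, \ldots, 1)$. For $k \leq f$ each component of $b^{(k)}$ is either $1$ or a Frobenius conjugate of $b_0$. So the first $f$ Hodge points depend only on the Hodge point of $b_0$. If $\varpi$ is a uniformizer of $E$, the choices $b_0 = \left(\begin{smallmatrix} \varpi & 0 \\ 0 & 1 \end{smallmatrix}\right)$ and $b_0 = \left(\begin{smallmatrix} 0 & \varpi \\ 1 & 0 \end{smallmatrix}\right)$ have the same Hodge point and give different Newton points.
\end{proof}

\begin{thebibliography}{Neu13}
\bibitem[AG03]{AG} F.~Andreatta and E.~Goren. Geometry of Hilbert modular varieties over totally ramified primes. \emph{Int. Math. Res. Not.} 2003, no.~33.
\bibitem[CN16]{CN} C.~Cornut and M.-H.~Nicole. Cristaux et immeubles. \emph{Bull. Soc. Math. France} 144 (2016), 125--143.
\bibitem[FZ99]{FZ} S.~Fomin and A.~Zelevinsky. Double Bruhat cells and total positivity. \emph{J. Amer. Math. Soc.} 12 (1999), 335--380.
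\bibitem[GL73]{GL} R.~G\'erard and A.~H.~M.~Levelt. Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires. \emph{Ann. Inst. Fourier} 23 (1973), 157--195.
\bibitem[GO00]{GO} E.~Goren and F.~Oort. Stratifications of Hilbert modular varieties. \emph{J. Algebraic Geom.} 9 (2000), 111--154.
\bibitem[Kat79]{Katz} N.~Katz. Slope filtration of $F$-crystals. \emph{Ast\'erisque} 63 (1979), 113--163.
\bibitem[Ked05]{Ked} K.~Kedlaya. Slope filtrations revisited. \emph{Doc. Math.} 10 (2005), 447--525.
\bibitem[Kot85]{Kot} R.~Kottwitz. Isocrystals with additional structure. \emph{Compositio Math.} 56 (1985), 201--220.
\bibitem[Neu13]{Neu} S.~Neupert. A refinement of the Hodge stratification for connected reductive groups. arXiv:1307.4919.
\bibitem[RZ99]{RZ} M.~Rapoport and Th.~Zink. A finiteness theorem in the Bruhat--Tits building: an application of Landvogt's embedding theorem. \emph{Indag. Math.} 10 (1999), 449--458.
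\bibitem[Rou01]{Rou} G.~Rousseau. Exercices m\'etriques immobiliers. \emph{Indag. Math.} 12 (2001), 383--405.
\bibitem[Ser80]{Serre} J.-P.~Serre. \emph{Trees}. Springer, 1980.
\bibitem[Ste65]{St} R.~Steinberg. Regular elements of semisimple algebraic groups. \emph{Publ. Math. IH\'ES} 25 (1965), 49--80.
\bibitem[Tit79]{Tits} J.~Tits. Reductive groups over local fields. \emph{Proc. Sympos. Pure Math.} 33, part 1 (1979), 29--69.
\bibitem[Wil01]{Wil} G.~Willis. Further properties of the scale function on a totally disconnected group. \emph{J. Algebra} 237 (2001), 142--164.
\end{thebibliography}

\end{document}
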